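\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{Ex}[thm]{Example}

\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title[Smooth Morse theory for flexible polygons]{Smooth Morse theory for moduli spaces of flexible polygons, or beads on an ellipse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a formula for a smooth perfect Morse function on the moduli space of any generic planar polygonal linkage. This solves a problem of Panina and Zhukova, who constructed a discrete one. The function is the potential energy of beads on an ellipse, and its parameters are explicit. The same formula minimizes the number of critical points on chain spaces in every dimension. We also remove the genericity assumption from the discrete theorem.
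\end{abstract}

\maketitle

\section{Introduction}

The number of critical points of a Morse function on a closed manifold is at least the sum of the Betti numbers. If equality holds, the function is called \textit{perfect}. The same word is used for a discrete Morse function on a cell complex, with critical cells in place of critical points. A perfect function builds the space with one cell for each generator of homology, so nothing in it can be cancelled.

Let $M(L)$ be the moduli space of planar polygons with side lengths $L=(l_1,\dots,l_n)$. For generic $L$, Panina and Zhukova \cite{PZ} constructed a perfect discrete Morse function on $M(L)$. They asked for its smooth counterpart, given by a formula with a physical or geometrical meaning.

This paper gives such a formula. Let the perimeter be $1$, let $l_n$ be the largest length, and put $\gamma=\min|\pm l_1\pm\dots\pm l_n|$. Denote by $\theta_j$ the angle from the $n$-th edge vector to the $j$-th one. We prove that
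$$
F=\sum_{j=1}^{n-1}\eps^{j}\,l_j\,\frac{\sin\theta_j}{1-e\cos\theta_j},\qquad e=\sqrt{1-b^2},
$$
\textit{is a perfect Morse function on $M(L)$ whenever $0<b\le\gamma^2/20$ and $0<\eps\le b^{12}$} (Theorem \ref{ThmMain}). The fraction is the height of a point on an ellipse of eccentricity $e$, so $F$ is a gravitational energy. We list the critical points and their indices (Theorem \ref{ThmIndex}). They are indexed by the same data as the critical cells of \cite{PZ}.

We go further in two directions. First, the formula and the constants work for the space of chains in $\R^d$, for every $d\ge2$ and every choice of the fixed bar. There $F$ always has the least possible number of critical points. Second, we construct a perfect discrete Morse function on $M(L)$ for \textit{all} $L$, including those for which $M(L)$ is singular (Theorem \ref{ThmDiscrete}).

\medskip

The first natural candidate for a smooth perfect function was the oriented area. It fails already for the equilateral pentagon. Panina \cite{PanArea} showed that a version of it is perfect on a decorated space of equilateral polygons in $\R^3$ with an odd number of edges. As for mere existence, Benedetti \cite{Ben} passes from discrete to smooth Morse functions in dimensions up to $7$. Smale's theorem on minimal Morse functions is of no help, since $M(L)$ is simply connected only when it is a sphere.

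The closest construction is due to Sch\"utz \cite[Section 3]{Sch}. He shows that the cosine of the angle between two bars is a Morse--Bott function on the chain space. Its critical set consists of triangles and of two smaller chain spaces, in which the two lengths are replaced by their sum and by their difference. Induction then gives a perfect function on the moduli space of polygons in $\R^3$. We borrow this reduction by one bar. The new ingredient is to replace the cosine by a function whose maximum and minimum are \textit{both} close to the zero angle. Then the sum of the lengths occurs twice, and this is the recursion obeyed by the planar Betti numbers. Perfectness is checked against the homology computations of Farber, Hausmann and Sch\"utz \cite{FS,FHS}.

\medskip

The constants $20$ and $12$ are not optimized, but some dependence of $b$ on $L$ is necessary (Example \ref{ExWall}). For singular $M(L)$ we obtain only a discrete function. So the following question remains open:

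\textit{Is there a formula which stays smooth as $L$ passes through non-generic values, and is perfect on every $M(L)$, in the stratified sense for the singular ones?}

\section{Preliminaries}

\subsection*{Polygonal linkage: moduli space and chain spaces}

A \textit{linkage} is a tuple $L=(l_1,\dots,l_n)$ of positive numbers. We scale it so that $\sum l_j=1$, and we assume that every $l_j<1/2$. For $I\subset[n]=\{1,\dots,n\}$ put $l_I=\sum_{i\in I}l_i$. The set $I$ is \textit{short}, \textit{median} or \textit{long} if $l_I$ is less than, equal to or greater than $1/2$. As in \cite{PZ}, $I$ is \textit{$k$-prelong} if $I$ is short and $I\cup\{k\}$ is long. The linkage is \textit{generic} if no set is median, that is, if
$$\gamma=\min|\pm l_1\pm\dots\pm l_n|>0 .$$

We write points of $\R^d$, $d\ge2$, as $(x,y,z)$ with $z\in\R^{d-2}$, and we fix $u_n=(1,0,0)$.

\begin{dfn}
The \textit{chain space} of $L$ is
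$$C_d(L)=\Big\{(u_1,\dots,u_{n-1})\in(S^{d-1})^{n-1}:\ \sum_{j=1}^{n}l_ju_j=0\Big\}.$$
The \textit{moduli space} is $M(L)=C_2(L)$.
\end{dfn}

Thus $M(L)$ consists of planar polygons up to orientation preserving isometries, and it does not depend on the order of the lengths. The space $C_d(L)$ does not depend on the order of $l_1,\dots,l_{n-1}$. For generic $L$ the vectors $u_1,\dots,u_{n-1}$ of a chain are never all parallel. So the closing condition is regular, and $C_d(L)$ is a closed manifold.

Fix a longest bar. Let $a_j$ and $c_j$ be the numbers of short and of median sets that contain it and have $j+1$ elements. Put $a(L)=\sum a_j$.

\begin{thm}\label{ThmBetti}
\begin{enumerate}
\item \cite[Theorem 1]{FS} The group $H_j(M(L);\Z)$ is free abelian of rank $a_j+c_j+a_{n-3-j}$.
\item \cite[Theorem 2.1]{FHS} If $L$ is generic, $l_n$ is the largest length and $d\ge3$, then the Betti numbers of $C_d(L)$ add up to $2a(L)$.\qed
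\end{enumerate}
\end{thm}

\subsection*{The cell complex and discrete Morse functions}

This subsection is needed only for Section \ref{SecDiscrete} and for the comparison with \cite{PZ}.

A \textit{label} is a cyclically ordered partition of $[n]$, either into short parts (there are then at least three of them) or into two median parts. We write a label as a string that ends with the \textit{$n$-set}, the part containing $n$. The symbols $\spadesuit$ and $\clubsuit$ stand for strings of singletons in decreasing order, possibly empty.

By \cite{PanCell}, whose last section covers the non-generic case, $M(L)$ is a regular cell complex $\mathcal P(L)$ with one cell for each label. A label with $p\ge3$ parts gives a cell of dimension $p-3$, and a label with two parts gives a singular vertex. A cell lies in the boundary of another one iff the second label refines the first. For generic $L$, the complex $\mathcal K(L)$ of \cite{PZ} is dual to $\mathcal P(L)$.

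Order the labels by refinement, and direct each edge of the Hasse diagram from the coarser label to the finer one. A \textit{discrete Morse function} \cite{For} is a set of disjoint edges, called \textit{pairs}, whose reversal creates no directed cycle. Such a pairing is also called \textit{acyclic}. The unpaired cells are \textit{critical}. These notions do not change under duality. We use two standard facts \cite[Chapter 11]{Koz}.
\begin{enumerate}
\item[(D1)] Acyclic pairings on the fibers of an order preserving map of posets together form an acyclic pairing.
\item[(D2)] For an acyclic pairing there is an order preserving map to a linearly ordered set whose fibers are the pairs and the critical cells.
\end{enumerate}

\section{The function $F$: ``beads on an ellipse''}\label{SecFunction}

In Sections \ref{SecFunction}--\ref{SecPerfect} the linkage $L$ is generic, and we fix numbers
\begin{equation}\label{EqParam}
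0<b\le\gamma^2/20,\qquad 0<\eps\le b^{12},\qquad e=\sqrt{1-b^2}.
\end{equation}
Note that $20b\le\gamma^2\le\gamma\le1$. For $u=(x,y,z)\in S^{d-1}$ put
$$D(u)=1-ex,\qquad f(u)=\frac{y}{D(u)}.$$
Since $b^2/2\le1-e\le b^2$, we have $b^2/2\le D\le2$.

\begin{dfn}
The function $F\colon C_d(L)\to\R$ is given by
$$F(u_1,\dots,u_{n-1})=\sum_{j=1}^{n-1}\eps^j\,l_j\,f(u_j).$$
\end{dfn}

For $d=2$, the points $u/D(u)$ form an ellipse with a focus at the origin and with horizontal major axis. The ratio of its axes is $b$. Think of the ellipse as a wire. Pivot $n-1$ rods at the focus, keep the $j$-th rod codirected with the $j$-th edge, and put a bead of weight $\eps^jl_j$ where this rod meets the wire. Then $F$ is the potential energy of the beads. For $d>2$ the wire becomes an ellipsoid of revolution.

Informally, the first bead dominates. Either it is stopped by the linkage, because all bars from the second to the $(n-1)$-st have lined up, or it reaches the top or the bottom of the wire. The wire is long and thin, so at both of these positions the first bar is almost codirected with the $n$-th. The two bars then behave as one bar of length $l_1+l_n$, and the second bead takes over.

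\medskip

\textbf{Notation.} By $\grad$ and $\Hess$ we denote the gradient and the Hessian on the unit sphere; the Hessian is viewed as a symmetric operator. For a unit vector $u$, let $P_u$ be the orthogonal projection onto $u^\perp$, and let $P_j=P_{u_j}$. For unit vectors $u$ and $v$, the sine of the angle between them equals $|P_uv|=\|P_u-P_v\|$.

\begin{lemma}\label{LemmaF}
\begin{enumerate}
\item We have
$$|\grad f|^2=\frac{(x-e)^2+b^2|z|^2}{D^4}=\frac{1-b^2f^2}{D^2}.$$
So the only critical points of $f$ are $p_\pm=(e,\pm b,0)$. Moreover, $|f|\le1/b$ and $|\grad f|\le1/D$.
\item We have
$$D\cdot\Hess f=-f\cdot\mathrm{id}+e\,(df\otimes dx+dx\otimes df),\qquad \|\Hess f\|\le\frac{3}{bD}.$$
\item If $|\grad f(u)|\le b^6$, then $|u-u_n|\le2b$, $y\neq 0$, and $|\Hess f\,\xi|\ge2|\xi|$ for all $\xi\in u^\perp$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The gradient of $y/(1-ex)$ in $\R^d$ is $\nabla f=(ey/D^2,\,1/D,\,0)$, and $\langle\nabla f,u\rangle=y/D^2$. Hence $|\grad f|^2=(D^2-b^2y^2)/D^4$. Now use the identity
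\begin{equation}\label{EqId}
D^2-b^2(1-x^2)=(x-e)^2 .
\end{equation}

(2) A linear function $\ell$ has Hessian $-\ell\cdot\mathrm{id}$ on the sphere. Taking the Hessian of both sides of $fD=y$ gives the formula. By (\ref{EqId}), $|\grad x|=\sqrt{1-x^2}\le D/b$. Together with (1) this gives the bound.

(3) By (1), $|x-e|\le4b^6$, so $|u-u_n|^2=2(1-x)\le2b^2+8b^6\le4b^2$. Also by (1), $b|f|\ge1/2$, so $|f|\ge10$. By (2), $|\Hess f\,\xi|\ge(10-2b^6)|\xi|/2$.
\end{proof}

\section{Critical points of the function $F$}

We shall see that every critical point is close to a triangle. For $1\le k\le n-1$ put
$$s_k=l_n+l_1+\dots+l_{k-1}.$$
The next lemma says that the triangles in question are far from degenerate.

\begin{lemma}\label{LemmaTriangle}
Let $1\le k\le n-1$, and let $Y=\sum_{k<j<n}\sigma_jl_j$ with $\sigma_j=\pm1$. Suppose that $u=(x,y,z)$ and $\nu$ are unit vectors such that
$$\rho=s_ku_n+l_ku+Y\nu\quad\hbox{satisfies}\quad|\rho|\le2b .$$
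Write $D=D(u)$. Then:
\begin{enumerate}
\item The numbers $s_k$, $l_k$, $|Y|$ satisfy the strict triangle inequalities, and each of them is at least $\gamma$.
\item The sine of the angle between any two of $u_n,u,\nu$ is at least $\gamma/2$. Moreover, $D\ge\gamma^2/3\ge6b$, $x<e$, and $|\grad f(u)|\ge1/4$.
\end{enumerate}
Suppose in addition that $\grad f(u)=P_u\mu$, where $\mu=m\nu$ and $m\ge0$. Put $h=\langle\mu,u\rangle-f(u)/D$. Then:
\begin{enumerate}
\item[(3)] $1/4\le m\le2/(\gamma D)\le b^{-2}/2$.
\item[(4)] $|ml_k+Yh|\ge\gamma/4$, and $(ml_k+Yh)\,y\,Y<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each of the numbers $s_k+l_k-|Y|$, $s_k-l_k+|Y|$, $-s_k+l_k+|Y|$ is at least $-2b>-\gamma$. Each is also a signed sum of all the lengths, so it is at least $\gamma$. Adding them in pairs gives the second claim.

(2) Let $v,v'$ be two of the three vectors. Replace $v$ by $\pm v'$ in $\rho$. The result is a combination of two unit vectors, and its length is at least the absolute value of a signed sum of all the lengths. Hence $|v\mp v'|\ge\gamma-2b\ge0.9\gamma$ for both signs. The sine equals $|v-v'||v+v'|/2$, and one of the two factors is at least $\sqrt2$. So the sine is at least $\gamma/2$.

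In particular $1-x=|u-u_n|^2/2\ge0.4\gamma^2\ge160b^2$. Both $D$ and $e-x$ differ from $1-x$ by at most $b^2$. So $D\ge\gamma^2/3$ and $e-x\ge D/2$. Lemma \ref{LemmaF}(1) now gives $|\grad f(u)|\ge1/(2D)\ge1/4$.

(3) The number $|\grad f(u)|=m|P_u\nu|$ lies between $1/4$ and $1/D$, and $|P_u\nu|$ lies between $\gamma/2$ and $1$. Finally, $2/(\gamma D)\le 2/(120b^2)$.

(4) The vector $\mu-\nabla f(u)$ is normal to the sphere, and it equals $hu$. Therefore
\begin{equation}\label{EqNormal}
(ml_k+Yh)\,u=m(\rho-s_ku_n)-Y\,\nabla f(u).
\end{equation}
The $y$-component of this identity reads $(ml_k+Yh)y=m\rho_y-Y/D$. By (3) and (1),
$$m|\rho|\le\frac{4b}{\gamma D}\le\frac{\gamma}{5D}\le\frac{|Y|}{5D}.$$
So $(ml_k+Yh)y$ has the sign of $-Y$, and its absolute value is at least $4|Y|/(5D)\ge\gamma/4$.
\end{proof}

\subsection*{Rescaled Lagrange equations}

Put $F_t=\sum t^jl_jf(u_j)$, so that $F=F_\eps$. For $t>0$, a chain is critical for $F_t$ iff there is $\lambda\in\R^d$ with
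$$t^j\grad f(u_j)=P_j\lambda\qquad(1\le j\le n-1).$$
The multiplier $\lambda$ is unique. It is non-zero, since otherwise all $u_j$ would have positive $x$-coordinate and the chain would not close.

Let $k$ be an integer, and substitute $\lambda=t^k\mu$. We get the following system for unit vectors $u_1,\dots,u_{n-1}$ and $\mu\in\R^d$:
\begin{equation}\label{EqSystem}
\begin{aligned}
\grad f(u_j)&=t^{k-j}P_j\mu &&\hbox{for } j\le k,\\
t^{j-k}\grad f(u_j)&=P_j\mu &&\hbox{for } j>k,\\
\textstyle\sum_{j=1}^nl_ju_j&=0 .
\end{aligned}
\end{equation}
It also makes sense for $t=0$, with $t^0=1$. Denote by $Z_k$ the compact set of all solutions $(u_1,\dots,u_{n-1},\mu,t)$ with
$$0\le t\le\eps,\qquad \eps^{1/2}\le|\mu|\le\eps^{-1/2}.$$
For a point of $Z_k$ we always write $m=|\mu|$ and $\nu=\mu/m$.

\begin{lemma}\label{LemmaLocal}
The set $Z_k$ is empty unless $1\le k\le n-2$. At every point of $Z_k$ we have:
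\begin{enumerate}
\item $|\grad f(u_j)|\le b^6$ and $|u_j-u_n|\le2b$ for $j<k$.
\item $|u_j-\sigma_j\nu|\le2b$ for $k<j<n$, with uniquely defined signs $\sigma_j$.
\item All the hypotheses of Lemma \ref{LemmaTriangle} hold for $u=u_k$ and these signs.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j<k$ we have $|\grad f(u_j)|\le\eps m\le\eps^{1/2}\le b^6$, and Lemma \ref{LemmaF}(3) applies. For $j>k$ we have $|P_j\nu|\le2\eps b^{-2}/m\le2b^4$. This proves (1) and (2).

In the closing condition, replace $u_j$ by $u_n$ for $j<k$, and by $\sigma_j\nu$ for $k<j<n$. The sum changes by at most $2b$. If $k\ge n$, this gives $|u_n|\le2b$, which is false. If $k\le0$, it gives $|l_nu_n+Y\nu|\le2b<\gamma$, where $Y=\sum_{j<n}\sigma_jl_j$; this is also false. For the other values of $k$ it gives (3). Then $Y\ne0$, so $k\ne n-1$.
\end{proof}

In particular, $1/4\le m\le b^{-2}/2$ on $Z_k$, so the two bounds on $|\mu|$ in the definition of $Z_k$ are never attained. The intervals $[\eps^{k+1/2},\eps^{k-1/2}]$ cover the positive half-line and meet only at their endpoints. Consequently, \textit{the critical points of $F$ correspond bijectively to the points with $t=\eps$ in the disjoint union of the sets $Z_k$.}

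\subsection*{Solutions with $t=0$}

\begin{dfn}
A \textit{code} is a triple $(k,A,I)$ with the following properties:
\begin{enumerate}
\item $1\le k\le n-2$, $A\subset\{1,\dots,k-1\}$, and $I\subset\{k+1,\dots,n-1\}$.
\item For $S=\{k+1,\dots,n-1\}\setminus I$, the numbers $s_k$, $l_k$, $l_I-l_S$ satisfy the strict triangle inequalities.
\end{enumerate}
\end{dfn}

Note that (2) implies $l_I>l_S$. A point of $Z_k$ has a code. Namely, $A$ consists of those $j<k$ for which $u_j$ has positive $y$-coordinate, and $I$ consists of those $j>k$ for which $\sigma_jY>0$. We call the point \textit{upper} or \textit{lower} according to the sign of the $y$-coordinate $y_k$ of $u_k$. This coordinate is non-zero by Lemma \ref{LemmaTriangle}(4). All these data are locally constant on $Z_k$.

\begin{prop}\label{PropZero}
For each code $(k,A,I)$, the set $Z_k$ has exactly two points with this code and with $t=0$. One is upper and has $Y<0$. The other is lower and has $Y>0$. For both of them all the vectors lie in the plane $z=0$.
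\end{prop}

\begin{proof}
Let $t=0$. The equations with $j<k$ say that $u_j=p_+$ for $j\in A$ and $u_j=p_-$ otherwise. So the vector $H=l_nu_n+\sum_{j<k}l_ju_j$ is determined by the code. It lies in the plane $z=0$, and $|H-s_ku_n|\le2b$. The equations with $j>k$ say that $u_j=\sigma_j\nu$. What remains is
$$H+l_ku_k+Y\nu=0,\qquad \grad f(u_k)=P_k\mu .$$
Here $\rho=s_ku_n-H$, so the right side of (\ref{EqNormal}) has zero $z$-component. By Lemma \ref{LemmaTriangle}(4), $u_k$ lies in the plane $z=0$, and hence so does $\nu$.

The triangle inequalities for $s_k$, $l_k$, $l_I-l_S$ hold with margin $\gamma>2b$, so they survive the replacement of $s_k$ by $|H|$. Hence there are exactly two pairs of unit vectors $u_k,w$ in the plane such that $H+l_ku_k+(l_I-l_S)w=0$. They are mirror images of each other with respect to $H$. For each pair we must put $u_j=w$ for $j\in I$ and $u_j=-w$ for $j\in S$. Since $w$ is not parallel to $u_k$, exactly one multiple $\mu$ of $w$ satisfies $P_k\mu=\grad f(u_k)$. By Lemma \ref{LemmaTriangle}(2),(3), the resulting solution belongs to $Z_k$.

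It remains to find the signs. Let $v=(-y_k,x_k,0)$ be the vector $u_k$ turned through a right angle. Then
$$m\langle\nu,v\rangle=\langle\grad f(u_k),v\rangle=(x_k-e)/D(u_k)^2<0 .$$
Since $\langle H,v\rangle+Y\langle\nu,v\rangle=0$, the numbers $Y$ and $\langle H,v\rangle$ have the same sign. Next, $\langle H,v\rangle$ differs from $-s_ky_k$ by at most $2b$, while $s_k|y_k|\ge\gamma^2/2>2b$. So $\langle H,v\rangle$ has the sign of $-y_k$. Finally, $\langle H,v\rangle$ has opposite signs for the two mirror solutions.
\end{proof}

\section{Non-degeneracy of the critical points}

The following estimate allows us to pass from $t=0$ to $t=\eps$.

\begin{prop}\label{PropRegular}
At every point of $Z_k$, the derivative of the system (\ref{EqSystem}) with respect to $(u_1,\dots,u_{n-1},\mu)$ is invertible.
\end{prop}

\begin{proof}
There are as many equations as unknowns. So it suffices to show that the linearized system has only the zero solution. For $\xi_j\in u_j^\perp$ and $\eta\in\R^d$, this system reads
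\begin{equation}\label{EqLinear}
\begin{aligned}
\big(\Hess f(u_j)+t^{k-j}\langle\mu,u_j\rangle\big)\xi_j&=t^{k-j}P_j\eta&&\hbox{for } j\le k,\\
\big(t^{j-k}\Hess f(u_j)+\langle\mu,u_j\rangle\big)\xi_j&=P_j\eta&&\hbox{for } j>k,\\
\textstyle\sum_{j<n}l_j\xi_j&=0 .
\end{aligned}
\end{equation}
We use Lemma \ref{LemmaTriangle} with $u=u_k$ throughout, and we keep its notation $Y$, $D$, $h$.

\medskip
\textbf{Step 1. The bars $j<k$.} By Lemma \ref{LemmaLocal}(1) and Lemma \ref{LemmaF}(3), $|\Hess f(u_j)\xi_j|\ge2|\xi_j|$. Since $\eps m\le1$, we get
$$|\xi_j|\le\eps|\eta|,\qquad m|\xi_j|\le\eps b^{-2}|\eta| .$$

\medskip
\textbf{Step 2. The bars $j>k$.} By (\ref{EqSystem}), $m|P_j\nu|\le2\eps b^{-2}$. This has two consequences:
$$|\langle\mu,u_j\rangle-\sigma_jm|\le2\eps b^{-2},\qquad \|P_j-P_\nu\|\le8\eps b^{-2}\le\eps b^{-3}.$$
Also $\|\Hess f\|\le6b^{-3}$ on the whole sphere. So the operator applied to $\xi_j$ in (\ref{EqLinear}) differs from $\sigma_jm\cdot\mathrm{id}$ by at most $7\eps b^{-3}\le1/8$. As $m\ge1/4$, we get
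$$|\xi_j|\le8|\eta|,\qquad |m\xi_j-\sigma_jP_\nu\eta|\le57\eps b^{-3}|\eta| .$$

\medskip
\textbf{Step 3. The bar $k$.} Write $\xi=\xi_k$ and $R=60\eps b^{-3}|\eta|$. Multiply the last equation of (\ref{EqLinear}) by $m$. Steps 1 and 2 give
\begin{equation}\label{EqClose}
|ml_k\xi+YP_\nu\eta|\le R .
\end{equation}
By Lemma \ref{LemmaF}(2), the $k$-th equation is $G\xi=P_k\eta$, where
\begin{equation}\label{EqG}
G=\Hess f(u_k)+\langle\mu,u_k\rangle=h\cdot\mathrm{id}+\frac eD\,(df\otimes dx+dx\otimes df).
\end{equation}
We have $\|G\|\le3/(bD)+m\le b^{-2}$.

Let $\Pi$ be the plane spanned by $u_k$ and $\nu$. We mark the component of a vector in $\Pi$ by one prime, and the component in $\Pi^\perp$ by two primes. Taking the scalar product with $\nu$ in (\ref{EqClose}), we get $ml_k|\xi'|\gamma/2\le R$. Hence
$$|\xi'|\le8R/\gamma^2\le R/b .$$
The vector $\grad f(u_k)=P_k\mu$ lies in $\Pi$, and its length is at most $1/D$. So the $\Pi^\perp$-component of the equation $G\xi=P_k\eta$ gives
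$$|h\xi''-\eta''|\le|\xi'|/D^2\le R/(36b^3).$$
The $\Pi^\perp$-component of (\ref{EqClose}) gives $|ml_k\xi''+Y\eta''|\le R$. Together these yield $|ml_k+Yh|\,|\xi''|\le Rb^{-3}$. By Lemma \ref{LemmaTriangle}(4), $|\xi''|\le4Rb^{-3}/\gamma\le Rb^{-4}/5$. Thus $|\xi|\le Rb^{-4}$.

\medskip
\textbf{Step 4. The multiplier.} We now have
$$|P_k\eta|\le\|G\|\,|\xi|\le Rb^{-6},\qquad |P_\nu\eta|\le(R+m|\xi|)/\gamma\le Rb^{-7}.$$
The sine of the angle between lines satisfies the triangle inequality. Apply it to the lines through $u_k$, $\eta$ and $\nu$:
$$|\eta|\le\frac2\gamma\big(|P_k\eta|+|P_\nu\eta|\big)\le\frac{Rb^{-8}}5=12\eps b^{-11}|\eta|\le\frac35|\eta| .$$
So $\eta=0$. Then $R=0$, and all $\xi_j$ vanish by Steps 1--3.
\end{proof}

\section{Morse indices and perfectness}\label{SecPerfect}

\begin{thm}\label{ThmIndex}
The function $F$ is a Morse function on $C_d(L)$. It has exactly two critical points for each code $(k,A,I)$, and no others. Both are planar chains, and their indices are
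$$(d-1)\big(|A|+|S|\big)\qquad\hbox{for the lower point,}$$
$$(d-1)\big(|A|+|I|\big)-1\qquad\hbox{for the upper point.}$$
\end{thm}

Geometrically, each critical point is almost a triangle. The bars $n,1,\dots,k-1$ form one side and the bar $k$ forms the second. The third side is folded: the bars of $I$ point along it, and the bars of $S$ point backward.

\begin{proof}
Recall that $Z_k$ is compact and that the bounds on $|\mu|$ are not attained on it. By Proposition \ref{PropRegular} and the implicit function theorem, $t\colon Z_k\to[0,\eps]$ is a finite covering. By Proposition \ref{PropZero}, it has one upper and one lower sheet for each code with first entry $k$. The reflection $z\mapsto-z$ preserves $Z_k$ and fixes the points with $t=0$, so it fixes every sheet pointwise. This gives the list of critical points and their planarity.

For $t>0$, the Hessian of $F_t$ at a point of a sheet is $t^k$ times the form
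$$\sum_{j<n}l_j\big\langle\big(t^{j-k}\Hess f(u_j)+\langle\mu,u_j\rangle\big)\xi_j,\ \xi_j\big\rangle\quad\hbox{on the space}\quad\sum_{j<n}l_j\xi_j=0 .$$
A vector in the kernel of this form extends to a solution of (\ref{EqLinear}). So the form is non-degenerate, and its index is constant along the sheet for $0<t\le\eps$.

To find the index, replace $\xi_j$ by $t^{(k-j)/2}\xi_j$ for $j<k$, and let $t\to0$. The constraint tends to $\sum_{j\ge k}l_j\xi_j=0$, which still has rank $d$ because $u_k$ is not parallel to $\nu$. The form tends to a direct sum of two forms. We show that both are non-degenerate and compute their indices.

The first form is $\sum_{j<k}l_j\langle\Hess f(u_j)\xi_j,\xi_j\rangle$, with no constraint. Since $\Hess f(p_\pm)=\mp b^{-3}\cdot\mathrm{id}$, its index is $(d-1)|A|$.

The second form is
$$Q=l_k\langle G\xi_k,\xi_k\rangle+m\sum_{j>k}\sigma_jl_j|\xi_j|^2\quad\hbox{on the space}\quad V=\Big\{\sum_{j\ge k}l_j\xi_j=0\Big\}.$$
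Here $\xi_j\in\nu^\perp$ for $j>k$. So on $V$ the vector $\xi_k$ is orthogonal to both $u_k$ and $\nu$, that is, it lies in the $z$-space $\R^{d-2}$. It follows that $V$ is the $Q$-orthogonal direct sum of
$$V_1=\{\xi\in V:\xi_k=0\}\quad\hbox{and}\quad V_2=\{\xi_k=-Y\zeta/l_k,\ \ \xi_j=\sigma_j\zeta\ :\ \zeta\in\R^{d-2}\}.$$

\begin{enumerate}
\item \textbf{The space $V_1$.} Without the constraint, the form $\sum_{j>k}\sigma_jl_j|\xi_j|^2$ has index $(d-1)\,\#\{j:\sigma_j=-1\}$. The orthogonal complement of $V_1$ with respect to it is $\{\xi_j=\sigma_j\zeta:\zeta\in\nu^\perp\}$, and there the form equals $Y|\zeta|^2$. So $Q$ is non-degenerate on $V_1$. Its index there is $(d-1)|S|$ if $Y>0$, and $(d-1)(|I|-1)$ if $Y<0$.

\item \textbf{The space $V_2$.} Since $df(\zeta)=dx(\zeta)=0$, formula (\ref{EqG}) gives $Q=(Y/l_k)(ml_k+Yh)|\zeta|^2$. By Lemma \ref{LemmaTriangle}(4), this is positive definite if $y_k<0$ and negative definite if $y_k>0$.
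\end{enumerate}

By Proposition \ref{PropZero}, the lower point has $Y>0$, and so has index $(d-1)(|A|+|S|)$. The upper point has $Y<0$, and so has index $(d-1)(|A|+|I|-1)+(d-2)$.
\end{proof}

Up to now the order of the lengths played no role. For the count we number the bars so that the longest one is the $n$-th or the first. This can always be arranged without changing $C_d(L)$.

\begin{lemma}\label{LemmaCount}
If $l_n$ or $l_1$ is the largest length, the number of codes equals $a(L)$.
\end{lemma}

\begin{proof}
The set of codes does not change when $l_1$ and $l_n$ are interchanged. So let $l_n$ be the largest length. Then $s_k\ge l_k$, and the triangle inequalities reduce to $s_k-l_k<l_I-l_S<s_k+l_k$. This says exactly that $I$ is $k$-prelong.

Assign to a code the set $J=A\cup S\cup\{n\}$. It is short, because its complement contains $I\cup\{k\}$. Conversely, let $J$ be a short set containing $n$. Go through the long set $[n]\setminus J$ in decreasing order, and stop at the first entry $k$ that makes the collected set long. Let $I$ consist of the entries collected before $k$, and let $A=J\cap\{1,\dots,k-1\}$. The two constructions are inverse to each other.
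\end{proof}

This bijection is a variant of the one in the last section of \cite{PZ}. For $d=2$ and $l_n$ largest, it identifies our critical points with the critical cells found there. The lower point of a code corresponds to the cell $\big(\spadesuit\ \ A\cup S\cup\{n\}\big)$. The upper point corresponds to the cell $\big(\spadesuit\ \{k\}\ I\ \clubsuit\ \ A\cup\{n\}\big)$, where $\spadesuit$ lists $S$ and $\clubsuit$ lists $\{1,\dots,k-1\}\setminus A$. In both cases the Morse index equals the dimension of the cell in $\mathcal K(L)$.

\begin{thm}\label{ThmMain}
Let $L$ be a generic linkage in which $l_n$ or $l_1$ is the largest length, and let $b$ and $\eps$ satisfy (\ref{EqParam}).
\begin{enumerate}
\item The function $F$ is a perfect Morse function on $M(L)$.
\item For every $d\ge2$, it is a Morse function on $C_d(L)$ with $2a(L)$ critical points. This number equals the sum of the Betti numbers with coefficients in $\Z/2$. So no Morse function has fewer critical points.
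\item If $l_n$ is the largest length, or if $d$ is even, then $F$ is a perfect Morse function on $C_d(L)$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{ThmIndex} and Lemma \ref{LemmaCount}, $F$ is a Morse function with $2a(L)$ critical points. So Theorem \ref{ThmBetti} gives (1) and the first case of (3).

For the rest we use the Smith inequality \cite[Chapter III]{Bre}. If $\Z/p$, with $p$ prime, acts smoothly on a closed manifold, then the sum of the mod $p$ Betti numbers of the manifold is at least that of the fixed set. The reflection $z\mapsto-z$ acts on $C_d(L)$ with fixed set $M(L)$. So the sum of the mod $2$ Betti numbers of $C_d(L)$ is at least $2a(L)$. The Morse inequalities give the opposite bound, and (2) follows.

If $d$ is even, view $z$ as a complex vector and multiply it by the $p$-th roots of unity. The fixed set is again $M(L)$. So the sum of the mod $p$ Betti numbers is $2a(L)$ for every prime $p$. For large $p$ these are the ordinary Betti numbers.
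\end{proof}

The condition in (3) cannot be omitted. If $L$ is proportional to $(1,1,1,\delta)$ with $\delta<1$, then $C_3(L)$ is $SO(3)$, see \cite{FHS}. This manifold has torsion in homology, so it has no perfect Morse function at all.

\begin{Ex}\label{ExWall}
No single value of $b$ serves all linkages. Fix $b$, and let $L$ be proportional to $(1,2,2,3+\delta)$ with $0<\delta<1$. Then $M(L)$ is a circle. For small $\delta$ we have $|(3+\delta)u_4+p_\pm|<4$, so each of the positions $u_1=p_\pm$ is taken by two polygons. Hence $f(u_1)$ has two non-degenerate maxima and two non-degenerate minima. They persist for $F$ for all small $\eps$, so $F$ is not perfect.
\end{Ex}

\section{Non-generic linkages: a discrete Morse function}\label{SecDiscrete}

The same recursion by one bar can be carried out on the cell complex, and there it needs no genericity. The rule that moves the entry $1$ into the next part is the first step of the pairing in \cite{PZ}. The choice of roots in Step 2 below takes the place of the path reversal used there.

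\begin{thm}\label{ThmDiscrete}
For every linkage $L$, generic or not, the complex $\mathcal P(L)$ carries a perfect discrete Morse function.
\end{thm}

\begin{proof}
Let $l_n$ be the largest length. We construct, by induction on $n$, an acyclic pairing whose critical cells are counted according to dimension by
$$W_L(t)=\sum_{J\ni n,\ J\ \mathrm{short}}\big(t^{|J|-1}+t^{n-2-|J|}\big)+\sum_{J\ni n,\ J\ \mathrm{median}}t^{|J|-1}.$$
By Theorem \ref{ThmBetti}(1), this is the Poincar\'e polynomial of $M(L)$. For the induction we allow $\{n\}$ to be long or median. Then $\mathcal P(L)$ is empty or a single vertex, and the claim holds. So let $\{n\}$ be short.

Let $L'=(l_2,\dots,l_{n-1},l_n+l_1)$, with bars numbered $2,\dots,n$. Let $L''$ be obtained from $L'$ by decreasing the last length slightly. Then $L''$ is generic, and its short sets are the short sets of $L'$ together with the median sets of $L'$ that contain $n$. In both linkages the last bar is the longest.

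Denote the $n$-set of a label $\alpha$ by $N$. If $1\notin N$, let $T(\alpha)$ be the union of the part containing $1$ and all the later parts, including $N$. Under refinement the condition $1\notin N$ is preserved, and $T(\alpha)$ can only shrink. So by (D1) we may treat separately the labels with $1\in N$, the labels for which $T$ is not long, and the labels with a given long $T$.

\medskip
\textbf{Step 1. The entry $1$ lies in $N$.} Deleting $1$ identifies these labels with $\mathcal P(L')$, and it preserves dimensions. We take the pairing given by induction.

\medskip
\textbf{Step 2. The set $T$ is not long.} Deleting $1$ is an order preserving map from these labels onto $\mathcal P(L'')$. Consider the fiber over $\tau=(B_1\cdots B_p\,N)$. Its labels are obtained by inserting $\{1\}$ just before a part, or by adding $1$ to a part $B_i$, as long as $T$ does not become long. We call labels of the first kind \textit{nodes} and labels of the second kind \textit{links}. They alternate, and the fiber is the face poset of a path with a node at each end. For any node, chosen as the \textit{root}, we pair every other node with the link that leads from it toward the root. This is acyclic and leaves only the root.

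Take the pairing on $\mathcal P(L'')$ given by induction. If $\tau$ is critical, or is the coarser label of a pair, let the root over $\tau$ be $(B_1\cdots B_p\,\{1\}\,N)$. If $\tau'$ is paired with a coarser label $\tau$, then exactly one label over $\tau'$ refines the root over $\tau$. It is a node. Let it be the root over $\tau'$, and pair the two roots.

By (D2) and (D1), it suffices to exclude cycles over a single pair $\tau',\tau$. Such a cycle cannot stay in one fiber, so it uses the only arrow from the fiber over $\tau'$ to the fiber over $\tau$. This arrow ends at the root over $\tau$. No arrow within the two fibers leaves that root, so there is no cycle.

The critical cells of this step are those of $\mathcal P(L'')$, with the dimension raised by one.

\medskip
\textbf{Step 3. The set $T$ is long and fixed.} Its complement $\overline T$ is short. First consider the labels of the two forms
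$$\big(\cdots\ \{1\}\ B\ \cdots\big)\quad\hbox{and}\quad\big(\cdots\ \{1\}\cup B\ \cdots\big),\qquad\hbox{with }\{1\}\cup B\hbox{ short}.$$
Here $B$ is not the $n$-set, because $T$ is long. Among the labels with the given $T$, this family is closed under refinement. We pair the two displayed labels. The pairs are the fibers of the deletion of $1$, so they form an acyclic pairing by (D1).

Each remaining label has the form $\big(\cdots\{1\}\ B\cdots\big)$ with $\{1\}\cup B$ not short, or is a singular vertex $\big(\{1\}\cup B\ \ J\big)$. In the second case $T=[n]$, and we write the vertex formally as the string $\big(\{1\}\ B\ J\big)$. Within this family $B$ can only shrink under refinement. So by (D1) we may fix $B$ as well.

With this convention, the labels in question are all the strings made of an ordered partition of $\overline T$, then $\{1\}\,B$, then an ordered partition of $E=T\setminus(\{1\}\cup B)$. The last part of the string contains $n$. Indeed, $\overline T\cup E$ is short or median, so the only string that may fail to have short parts is the one that stands for a singular vertex. The order on the labels is the refinement of strings. There are two cases.

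\begin{enumerate}
\item If $|E|\ge2$, we pair $\big(\cdots X\ \{n\}\big)$ with $\big(\cdots X\cup\{n\}\big)$. The dimensions differ by one; this includes the pair with a singular vertex, whose partner has four parts. The pairs are the fibers of the deletion of $n$, so the pairing is acyclic. No label is left over.

\item If $E=\emptyset$ or $E=\{n\}$, only the partition of $\overline T$ varies, and we get the face poset of a permutohedron. We collapse it to the vertex $\spadesuit$. Explicitly, let $i=\min\overline T$, and pair $\{i\}\,X$ with $\{i\}\cup X$. The unpaired partitions end with $\{i\}$ and form a face, on which we repeat the procedure. Off this face, the fibers of the deletion of $i$ are half-open paths, so (D1) gives acyclicity.
\end{enumerate}

Hence the critical cells of Step 3 are indexed by the sets $J\ni n$ such that $1\notin J$ and $J\cup\{1\}$ is long. If $J$ is short, there is the cell $\big(\spadesuit\ \{1\}\ J\big)$ of dimension $n-2-|J|$. If $J$ is short or median, there is the cell $\big(\spadesuit\ \{1\}\ B\ \{n\}\big)$ of dimension $|J|-1$. In the latter cell $\spadesuit$ lists $J\setminus\{n\}$, and $B$ is the complement of $J\cup\{1\}$.

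\medskip
\textbf{The count.} Take a set $J\ni n$ with $1\notin J$, and put $j=|J|-1$. It accounts for the following critical cells.
\begin{enumerate}
\item If $J\cup\{1\}$ is short, Step 1 gives $t^j+t^{n-4-j}$, and Step 2 gives $t^{j+1}+t^{n-3-j}$.
\item If $J\cup\{1\}$ is median, Step 1 gives $t^j$, and Step 2 gives $t^{j+1}+t^{n-3-j}$.
\item If $J\cup\{1\}$ is long, Step 3 gives $t^j+t^{n-3-j}$ for short $J$, gives $t^j$ for median $J$, and gives nothing for long $J$.
\end{enumerate}
In each case the total equals the contribution of the two sets $J$ and $J\cup\{1\}$ to $W_L(t)$.
\end{proof}

\subsection*{Two examples}

\begin{enumerate}
\item For the equilateral pentagon $\gamma=1/5$, so we may take $b=1/500$. There are five codes.
\begin{enumerate}
\item For $k=1$ we have $A=\emptyset$, and $I$ is any two-element subset of $\{2,3,4\}$. This gives six critical points of index $1$.
\item For $k=2$ we have $I=\{3,4\}$. The choice $A=\emptyset$ gives indices $0$ and $1$, and the choice $A=\{1\}$ gives indices $1$ and $2$.
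\end{enumerate}
So $F$ has one minimum, eight saddles and one maximum on this surface of genus four. The oriented area has fourteen critical points, see \cite{PanArea}.

\medskip
\item The equilateral quadrilateral is not generic. Its moduli space is a graph with three singular vertices and six edges. Step 3 creates two pairs:
$$\big(\{1,2\}\{3,4\}\big)\ \hbox{ with }\ \big(\{1\}\{2\}\{3\}\{4\}\big),$$
$$\big(\{1,3\}\{2,4\}\big)\ \hbox{ with }\ \big(\{1\}\{3\}\{2\}\{4\}\big).$$
The vertex $\big(\{2,3\}\{1,4\}\big)$ and the other four edges are critical. The Betti numbers are indeed $1$ and $4$.
\end{enumerate}

\end{document}
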